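\documentclass[10pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[all,cmtip]{xy}
\usepackage[hidelinks]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\DAb}{\mathbf{D}^b_{\cA}}
\newcommand{\Kb}{\mathbf{K}^b}
\newcommand{\Acb}{\mathbf{Ac}^b}
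\newcommand{\AcS}{\mathbf{Ac}^b_{\cS}}
\newcommand{\KH}{\mathit{KH}}
\newcommand{\dq}{{/\mkern-6mu/}}
\newcommand{\inflation}{\rightarrowtail}
\newcommand{\deflation}{\twoheadrightarrow}
\newcommand{\Ptwo}{\textup{\textbf{P2}}}
\newcommand{\Pplus}{\textup{\textbf{P2}$^{+}$}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\eff}{eff}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Quotients by filtering subcategories]{Derived categories and $K$-theory of quotients by filtering subcategories}
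\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Henrard and van Roosmalen proved that the quotient of a (one-sided) exact category $\cE$ by a percolating subcategory $\cA$ induces a Verdier localization $\Db(\cE)\to\Db(\cE\dq\cA)$. We show that one of the four axioms of a percolating subcategory is enough: every morphism to an object of $\cA$ should factor through a deflation onto an object of $\cA$.

When $\cE$ is exact and $\cA$ is closed under extensions, we also compare the kernel of this localization with $\Db(\cA)$. The two categories can differ, but they have the same $K$-groups in degrees $\geq -1$ and the same homotopy $K$-theory in all degrees. This gives a localization theorem in $K$-theory which needs neither Schlichting's special condition nor Winges' strong filtering condition. The range of degrees is optimal.
\end{abstract}

\maketitle
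\tableofcontents

\section{Introduction}

A Serre subcategory $\cA$ of an abelian category $\cE$ gives rise to two localization theorems. The functor $\Db(\cE)\to\Db(\cE/\cA)$ is a Verdier localization (see \cite{Miyachi}), and $K(\cA)\to K(\cE)\to K(\cE/\cA)$ is a fiber sequence (see \cite{Quillen}). Versions for exact categories, such as those in \cite{Cardenas,Schlichting04}, place further conditions on $\cA$.

Henrard and van Roosmalen brought these conditions together in the notion of a percolating subcategory \cite{HvRa}. A deflation-percolating subcategory satisfies four axioms. Axiom \textbf{P1} says that $\cA$ is a Serre subcategory, axioms \textbf{P3} and \textbf{P4} govern pushouts and cokernels of inflations, and the remaining axiom is the following.
\begin{itemize}
\item[\Ptwo] Every morphism $X\to A$ with $X\in\cE$ and $A\in\cA$ factors as $X\deflation A'\to A$, where $A'\in\cA$ and the first map is a deflation.
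\end{itemize}
Their main result in \cite{HvRb} is that a percolating subcategory yields a Verdier localization sequence $\DAb(\cE)\to\Db(\cE)\to\Db(\cE\dq\cA)$. Here $\DAb(\cE)$ denotes the thick subcategory generated by $\cA$, and $\cE\dq\cA$ is the quotient among exact categories. They deduce a fiber sequence in $K$-theory under the extra hypothesis that $\Db(\cA)\to\DAb(\cE)$ is an equivalence \cite[theorem~1.7]{HvRb}. This hypothesis can fail even for abelian categories.

In this paper, we remove axioms \textbf{P1}, \textbf{P3} and \textbf{P4} from the first result and, for exact categories, we determine what remains of the second without the extra hypothesis. We call a full subcategory \emph{deflation-filtering} if it satisfies axiom \Ptwo. All statements have duals, which we leave implicit.

\subsection{The Verdier localization sequence}

Our first result is theorem \ref{thm:Verdier} in the text. As in \cite[theorem~1.4(2)]{HvRb}, deflation-exact categories are assumed to satisfy axiom \textbf{R0}$^*$. Every exact category is an example.

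\begin{theorem}\label{thm:IntroVerdier}
Let $\cA$ be a deflation-filtering subcategory of a deflation-exact category $\cE$. The quotient $\cE\to\cE\dq\cA$ exists, and
\[\DAb(\cE)\to\Db(\cE)\to\Db(\cE\dq\cA)\]
is a Verdier localization sequence.
\end{theorem}

The proof in \cite{HvRb} goes through a one-sided exact structure on a category of fractions $\cE[S_\cA^{-1}]$, whose construction uses the other three axioms. We avoid this category. We show that the objects of $\cE$ have no negative extensions in $\Db(\cE)/\DAb(\cE)$, and we obtain $\cE\dq\cA$ as their extension closure there.

\subsection{\texorpdfstring{Localization in $K$-theory}{Localization in K-theory}}

We write $K$, $\bK$ and $\KH$ for connective, non-connective and homotopy $K$-theory. Our second result is contained in theorem \ref{thm:KTheory}.

\begin{theorem}\label{thm:IntroK}
Let $\cA$ be an extension-closed deflation-filtering subcategory of an exact category $\cE$.
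\begin{enumerate}
\item The map $\bK_j(\cA)\to\bK_j(\DAb(\cE))$ is bijective for $j\geq-1$ and injective for $j=-2$. In particular, there is an exact sequence
\[\cdots\to\bK_0(\cE)\to\bK_0(\cE\dq\cA)\to\bK_{-1}(\cA)\to\bK_{-1}(\cE)\to\bK_{-1}(\cE\dq\cA).\]
\item The sequence $\KH(\cA)\to\KH(\cE)\to\KH(\cE\dq\cA)$ is a fiber sequence of spectra.
\item If $\cA$ is idempotent complete, then $K(\cA)\to K(\cE)\to K(\cE\dq\cA)$ is a fiber sequence of spectra.
\end{enumerate}
\end{theorem}

The range in the first statement is optimal (see \S\ref{subsection:Sharpness}). Both theorems apply, for instance, to the torsion-free class of any torsion pair in an exact category (example \ref{ex:Torsion}).

The categories $\Db(\cA)$ and $\DAb(\cE)$ need not have bounded $t$-structures, so the theorem of the heart does not apply to them. The main step of the proof, theorem \ref{thm:Reduction}, replaces the functor $\Db(\cA)\to\DAb(\cE)$ by a functor between two categories built from acyclic complexes. The replacement does not change the relative term of any localizing invariant. The new categories do have bounded $t$-structures, and their hearts are related by d\'evissage. We can then apply the theorems of Quillen, Barwick and Efimov \cite{Quillen,Barwick,Efimov}.

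\subsection{Relation to earlier work}

Schlichting \cite{Schlichting04} proved theorems \ref{thm:IntroVerdier} and \ref{thm:IntroK}(3) for idempotent complete filtering Serre subcategories which are also \emph{special}. That condition makes $\Db(\cA)\to\Db(\cE)$ fully faithful.

The closest result to theorem \ref{thm:IntroK} is due to Winges \cite{Winges}. He proves a localization theorem in connective $K$-theory for \emph{strongly} filtering subcategories (axiom \Pplus{} in definition \ref{def:Pplus}). Its third term is the quotient among Waldhausen categories, which need not be exact. Theorem \ref{thm:IntroK} drops the strong condition, has the exact quotient as its third term, and extends to negative degrees. Under axiom \Pplus{} we gain one more degree. For a Serre subcategory of an abelian category, the statements on $\bK$ and $\KH$ follow directly from \cite{Efimov}.

Harpaz and Marlowe \cite{HM} prove a localization theorem for subcategories which are special on both sides. They also note that the stable envelope, being a left adjoint, preserves quotients formed among exact $\infty$-categories. In that language, theorem \ref{thm:IntroVerdier} says that axiom \Ptwo{} forces the $\infty$-categorical quotient to be an ordinary category. Both \cite{Winges} and \cite{HM} allow $\cE$ to be an exact $\infty$-category, a generality we do not consider. Example \ref{ex:C2} satisfies our hypotheses, but it is not percolating, special or strongly filtering on either side.

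\section{Preliminaries}

The categories $\cE$ under consideration are essentially small. Subcategories are full, closed under isomorphisms, and contain a zero object. Complexes are graded cohomologically.

\subsection{Verdier localizations}

We regard homotopy categories and derived categories of complexes as stable $\infty$-categories, and $\Hom$ denotes morphisms in the underlying triangulated category. For a stable subcategory $\cN\subseteq\cC$, the functor $\cC\to\cC/\cN$ is universal among exact functors annihilating $\cN$, and it induces the usual Verdier localization of triangulated categories \cite[theorem~I.3.3]{NS}. Thus morphisms in $\cC/\cN$ can be written as fractions on either side, and a morphism of $\cC$ vanishes in $\cC/\cN$ if and only if it factors through $\cN$. If $\cN\subseteq\cM\subseteq\cC$ are stable subcategories, then $\cM/\cN$ is a full subcategory of $\cC/\cN$, with quotient $\cC/\cM$.

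\subsection{Deflation-exact categories and their derived categories}

A \emph{deflation-exact category} is an additive category with an isomorphism-closed class of kernel-cokernel pairs $X\inflation Y\deflation Z$, called \emph{conflations}, subject to the axioms below. The two maps of a conflation are its \emph{inflation} and its \emph{deflation}.
\begin{itemize}
\item[\textbf{R0}$^*$] Every morphism $X\to0$ is a deflation.
\item[\textbf{R1}] Deflations are closed under composition.
\item[\textbf{R2}] Pullbacks of deflations exist and are deflations.
\end{itemize}
The category is \emph{exact} if the dual axioms hold as well.

A complex is \emph{acyclic} if it is obtained by splicing conflations. Up to homotopy equivalence, the bounded acyclic complexes form the stable subcategory $\Acb(\cE)\subseteq\Kb(\cE)$ generated by the conflations, and $\Db(\cE)=\Kb(\cE)/\Acb(\cE)$. A \emph{quasi-isomorphism} is a morphism of $\Kb(\cE)$ with cone in $\Acb(\cE)$. These facts and the next proposition are taken from \cite[\S3]{HvRb}.

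\begin{proposition}\label{prop:Basic}
Let $\cE$ be a deflation-exact category.
\begin{enumerate}
\item The functor $\cE\to\Db(\cE)$ is fully faithful, and $\Hom_{\Db(\cE)}(X,\Sigma^{-n}Y)=0$ for $X,Y\in\cE$ and $n>0$.
\item A degreewise conflation of bounded complexes gives a triangle in $\Db(\cE)$.
\item Let $M$ be a bounded complex concentrated in degrees $\leq0$. Every morphism $M\to N$ in $\Db(\cE)$ has the form $gs^{-1}$, where $g$ is a chain map and $s\colon M'\to M$ is a quasi-isomorphism from a bounded complex concentrated in degrees $\leq0$.
\end{enumerate}
\end{proposition}

An additive functor on $\cE$ is \emph{exact} if it sends conflations to conflations or, when the target is stable, to cofiber sequences. We write $\Ex(-,-)$ for the category of exact functors and $\Ex_\cA(\cE,-)$ for the subcategory of those which annihilate $\cA$.

\begin{theorem}[{\cite[corollary~7.4.12]{BCKW}, \cite{Klemenc}}]\label{thm:Universal}
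Let $\cE$ be an exact category.
\begin{enumerate}
\item For every stable $\infty$-category $\cC$, restriction is an equivalence $\Ex(\Db(\cE),\cC)\to\Ex(\cE,\cC)$.
\item The subcategory $\cE\subseteq\Db(\cE)$ is extension-closed, and its conflations are the cofiber sequences with all terms in $\cE$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:Universal}
The first statement also holds for a deflation-exact category $\cE$. Indeed, applied to the split exact structure, it identifies exact functors on $\Kb(\cE)$ with additive functors on $\cE$. Such a functor annihilates $\Acb(\cE)$ if and only if it sends conflations to cofiber sequences.
\end{remark}

\begin{definition}
Let $\cA$ be a subcategory of a deflation-exact category $\cE$.
\begin{enumerate}
\item A \emph{quotient} of $\cE$ by $\cA$ is an exact category $\cE\dq\cA$ with an exact functor $\cE\to\cE\dq\cA$ which induces an equivalence $\Ex(\cE\dq\cA,\cF)\to\Ex_\cA(\cE,\cF)$ for every exact category $\cF$.
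\item An \emph{$\cA^{-1}$-inflation} is an inflation with cokernel in $\cA$.
\end{enumerate}
\end{definition}

Axiom \Ptwo{} says that every morphism $X\to A$ with $A\in\cA$ vanishes on some $\cA^{-1}$-inflation $X'\inflation X$. We will mostly use it in this form.

\subsection{Localizing invariants}

By a \emph{localizing invariant} we mean a functor $L$ from small stable $\infty$-categories to spectra which inverts idempotent completions and sends Verdier localization sequences to fiber sequences. Both $\bK$ and $\KH$ are examples. For an exact category we put $L(\cE)=L(\Db(\cE))$. We will use the following results of Efimov, which are stated in the introduction of \cite{Efimov}.

\begin{theorem}\label{thm:Efimov}
Let $\cU$ and $\cV$ be small stable $\infty$-categories with bounded $t$-structures.
\begin{enumerate}
\item Let $\Phi\colon\cU\to\cV$ be an exact and $t$-exact functor whose image generates $\cV$, and let $m\geq1$. Assume that, for all $F,G\in\cU^\heartsuit$, the map $\Hom(F,\Sigma^nG)\to\Hom(\Phi F,\Sigma^n\Phi G)$ is bijective for $n<m$ and injective for $n=m$. Then $\bK_j(\cU)\to\bK_j(\cV)$ is bijective for $j\geq-m$ and injective for $j=-m-1$.
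\item The map $\KH(\cU^\heartsuit)\to\KH(\cU)$ is an equivalence.
\item An exact fully faithful functor between small abelian categories, whose image generates the target under extensions, induces an equivalence on $\KH$.
\end{enumerate}
\end{theorem}

\section{The Verdier localization sequence}

In this section, $\cE$ is a deflation-exact category, $\cA\subseteq\cE$ is a subcategory, and
\[\pi\colon\Db(\cE)\to\cT\coloneqq\Db(\cE)/\DAb(\cE)\]
is the Verdier localization. We first show that axiom \Ptwo{} rules out negative extensions in $\cT$ between objects of $\cE$. We then show that such extensions are the only obstruction to theorem \ref{thm:IntroVerdier}.

\subsection{Negative extensions in the quotient}

We start with a variant of the factorization lemma in \cite[\S4.2]{HvRb}.

\begin{lemma}\label{lem:Subcomplex}
Assume that $\cA$ is deflation-filtering. Let $M$ be a bounded complex and let $f\colon M\to\Sigma^kA$ be a chain map, with $A\in\cA$ and $k\in\bZ$. There is a degreewise conflation $M'\inflation M\deflation B$ such that $B$ has entries in $\cA$ and $f$ vanishes on $M'$.
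\end{lemma}

\begin{proof}
We choose conflations $(M')^j\inflation M^j\deflation B^j$ with $B^j\in\cA$ by descending induction. For $j>-k$, take $B^j=0$. For $j=-k$, take an $\cA^{-1}$-inflation on which $f^{-k}$ vanishes. For $j<-k$, take one on which $M^j\to M^{j+1}\to B^{j+1}$ vanishes. The differential of $M$ then restricts to $M'$ and descends to $B$.
\end{proof}

Note that $M'$ and $B$ are zero in every degree in which $M$ is zero. We write $\mathbf{D}^{\leq0}$ for the class of objects of $\Db(\cE)$ which are isomorphic to a bounded complex concentrated in degrees $\leq0$.

\begin{proposition}\label{prop:Erase}
Assume that $\cA$ is deflation-filtering. Let $f\colon M\to N$ be a morphism with $M\in\mathbf{D}^{\leq0}$ and $N\in\DAb(\cE)$. There is a morphism $s\colon M'\to M$ such that $M'\in\mathbf{D}^{\leq0}$, $\cone(s)\in\DAb(\cE)$ and $fs=0$.
\end{proposition}

\begin{proof}
Let $\cX$ be the class of objects $N\in\Db(\cE)$ for which the conclusion holds for all $M$ and $f$. It contains $\Sigma^kA$ for all $A\in\cA$ and $k\in\bZ$. Indeed, by proposition \ref{prop:Basic}(3) we may assume that $f$ is a chain map on a complex concentrated in degrees $\leq0$, and then lemma \ref{lem:Subcomplex} and proposition \ref{prop:Basic}(2) provide $s$.

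Clearly $\cX$ is closed under direct summands. Consider a triangle $N_1\to N\to N_2\to\Sigma N_1$ with $N_1,N_2\in\cX$, and a morphism $f\colon M\to N$. Choose $s_1\colon M_1\to M$ as in the statement for the composition $M\to N\to N_2$. Then $fs_1$ lifts to a morphism $M_1\to N_1$, for which we choose $s_2\colon M_2\to M_1$. We have $fs_1s_2=0$, and $\cone(s_1s_2)\in\DAb(\cE)$ by the octahedral axiom. Hence $\cX$ is closed under extensions.

The closure of the objects $\Sigma^kA$ under extensions and summands is $\DAb(\cE)$, so $\DAb(\cE)\subseteq\cX$.
\end{proof}

\begin{corollary}\label{cor:NoNegative}
If $\cA$ is deflation-filtering, then $\Hom_\cT(X,\Sigma^{-n}Y)=0$ for all $X,Y\in\cE$ and $n>0$.
\end{corollary}

\begin{proof}
Write a morphism as $u^{-1}g$, where $g\colon X\to W$ and $u\colon\Sigma^{-n}Y\to W$ are morphisms in $\Db(\cE)$ with $\cone(u)\in\DAb(\cE)$. Proposition \ref{prop:Erase}, applied to $X\to W\to\cone(u)$, gives a morphism $s\colon M'\to X$ which is invertible in $\cT$ and for which $gs$ factors through $\Sigma^{-n}Y$. The object $M'$ is an iterated extension of objects $\Sigma^kE$ with $E\in\cE$ and $k\geq0$. Thus $\Hom_{\Db(\cE)}(M',\Sigma^{-n}Y)=0$ by proposition \ref{prop:Basic}(1). It follows that $gs=0$, and hence $u^{-1}g=0$.
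\end{proof}

\subsection{Construction of the quotient}

The next proposition is formal and holds for any subcategory $\cA$. The use of the extension closure follows the construction of the exact hull in \cite[\S7]{HvRb}. The same kind of argument, due to Winges, appears in \cite[\S2]{HM}.

\begin{proposition}\label{prop:Criterion}
The following are equivalent:
\begin{enumerate}
\item $\Hom_\cT(X,\Sigma^{-n}Y)=0$ for all $X,Y\in\cE$ and $n>0$,
\item the quotient $\cE\dq\cA$ exists and the induced functor $\cT\to\Db(\cE\dq\cA)$ is an equivalence.
\end{enumerate}
In this case, $\cE\dq\cA$ is the extension closure of $\pi(\cE)$ in $\cT$.
\end{proposition}

\begin{proof}
The second statement implies the first by proposition \ref{prop:Basic}(1). Assume the first, and let $\iota\colon\cQ\to\cT$ be the inclusion of the extension closure of $\pi(\cE)$. By the long exact sequences, there are no negative extensions between objects of $\cQ$. So $\cQ$ has discrete mapping spaces, and it is an exact category whose conflations are the cofiber sequences with terms in $\cQ$ (see \cite{Dyer}). The functor $Q\colon\cE\to\cQ$ induced by $\pi$ is exact and annihilates $\cA$.

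Let $i\colon\cQ\to\Db(\cQ)$ be the canonical embedding. By theorem \ref{thm:Universal}, there is an exact functor $r\colon\Db(\cQ)\to\cT$ with $ri\simeq\iota$. The functor $\Db(\cE)\to\Db(\cQ)$ induced by $Q$ annihilates $\DAb(\cE)$, so it has the form $u\pi$ for an exact functor $u\colon\cT\to\Db(\cQ)$. The functors $ru\pi$ and $\pi$ agree on $\cE$. By remark \ref{rem:Universal} and the universal property of $\pi$, we get $ru\simeq1$.

The functor $u$ maps $\pi(\cE)$ into the extension-closed subcategory $i(\cQ)$. Hence $u\iota\simeq ie$ for an endofunctor $e$ of $\cQ$. Applying $r$ gives $\iota\simeq\iota e$, so $e\simeq1$. Therefore $uri\simeq i$, and theorem \ref{thm:Universal} gives $ur\simeq1$. Thus $u$ is an equivalence.

Finally, let $\cF$ be an exact category. We have shown that restriction along $Q$ is an equivalence
\[\Ex(\cQ,\Db(\cF))\simeq\Ex(\cT,\Db(\cF))\simeq\Ex_\cA(\cE,\Db(\cF)).\]
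As $\cF$ is extension-closed in $\Db(\cF)$, an exact functor on $\cQ$ takes values in $\cF$ if and only if its restriction to $\cE$ does. By theorem \ref{thm:Universal}(2), we obtain $\Ex(\cQ,\cF)\simeq\Ex_\cA(\cE,\cF)$.
\end{proof}

Corollary \ref{cor:NoNegative} and proposition \ref{prop:Criterion} together give the first main theorem.

\begin{theorem}\label{thm:Verdier}
Let $\cA$ be a deflation-filtering subcategory of a deflation-exact category $\cE$. The quotient $\cE\dq\cA$ exists, and $\Db(\cE)/\DAb(\cE)\to\Db(\cE\dq\cA)$ is an equivalence.
\end{theorem}

\begin{remark}
If $\cA$ is deflation-percolating, the exact hull of $\cE[S_\cA^{-1}]$ has the universal property of $\cE\dq\cA$. Thus theorem \ref{thm:Verdier} contains \cite[theorem~1.1]{HvRb}. Combined with \cite[theorem~1.3]{HvRb}, it also recovers \cite[theorem~1.4(2)]{HvRb}.
\end{remark}

\section{The kernel of the localization}\label{section:Kernel}

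In this section, $\cE$ is an exact category and $\cA$ is an extension-closed deflation-filtering subcategory, with the induced exact structure. To compare $\Db(\cA)$ with $\DAb(\cE)$, we introduce a category $\cC$ between $\Kb(\cE)$ and $\Db(\cE)$, obtained by annihilating only the conflations which end in $\cA$. It contains $\Db(\cA)$ as a full subcategory. We then study the image of the remaining acyclic complexes in $\cC/\Db(\cA)$.

We also keep track of the following condition. It is the dual, for ordinary categories, of the strong filtering condition in \cite{Winges}.

\begin{definition}\label{def:Pplus}
A \emph{refinement} of a deflation $p\colon Y\deflation Z$ is a commutative square
\[\xymatrix{Y'\ar@{->>}[r]^{p'}\ar[d]_{y}&Z'\ar[d]^{z}\\ Y\ar@{->>}[r]^{p}&Z}\]
in which $p'$ is a deflation and $y,z$ are $\cA^{-1}$-inflations. We consider the axiom:
\begin{itemize}
\item[\Pplus] For every deflation $p\colon Y\deflation Z$ and every $f\colon Y\to A$ with $A\in\cA$, there is a refinement of $p$ with $fy=0$.
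\end{itemize}
We put $m=2$ if $\cA$ satisfies axiom \Pplus, and $m=1$ otherwise.
\end{definition}

\begin{lemma}\label{lem:Inflations}
The $\cA^{-1}$-inflations are closed under composition. Given a morphism $g\colon W\to Z$ and an $\cA^{-1}$-inflation $Z'\inflation Z$, there is an $\cA^{-1}$-inflation $w\colon W'\inflation W$ such that $gw$ factors through $Z'$.
\end{lemma}

\begin{proof}
The first statement holds since $\cA$ is extension-closed. For the second, apply axiom \Ptwo{} to $W\to Z\to Z/Z'$.
\end{proof}

\subsection{Effaceable modules}

Let $\Mod\cE$ be the category of additive functors from $\cE^{\mathrm{op}}$ to abelian groups, and write $h_X=\Hom_\cE(-,X)$. The modules $h_X$ are projective, so we may regard $\Kb(\cE)$ as a full subcategory of the derived category of $\Mod\cE$. Cohomology and truncations will be taken there. A conflation $X\inflation Y\stackrel{p}{\deflation}Z$, placed in degrees $-2,-1,0$, is a projective resolution of the module
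\[\delta(p)=\coker(h_Y\to h_Z),\]
and we identify the two. Let $\eff(\cE)$ be the category of modules isomorphic to some $\delta(p)$. Its use in $K$-theory goes back to Schlichting \cite{Schlichting06} and Neeman \cite{Neeman}. The following result is \cite[lemma~1.2]{Neeman} for idempotent complete $\cE$, and \cite[corollary~3.12]{SW} in general.

\begin{proposition}\label{prop:Neeman}
The standard $t$-structure restricts to a bounded $t$-structure on $\Acb(\cE)$ with heart $\eff(\cE)$. In particular, $\eff(\cE)$ is closed under kernels, cokernels and extensions in $\Mod\cE$.
\end{proposition}

\begin{definition}
Let $F\in\Mod\cE$. An element $x\in F(Z)$ is \emph{negligible} if it restricts to zero along some $\cA^{-1}$-inflation $Z'\inflation Z$. We write $\cS\subseteq\eff(\cE)$ for the subcategory of modules all of whose elements are negligible, and $\AcS(\cE)\subseteq\Acb(\cE)$ for the subcategory of objects with all cohomologies in $\cS$.
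\end{definition}

By the first part of lemma \ref{lem:Inflations}, $\cS$ is a Serre subcategory of $\eff(\cE)$, so $\AcS(\cE)$ is a stable subcategory. By the second part, every element of a module generated by a negligible element is negligible.

\begin{lemma}\label{lem:Generators}
\begin{enumerate}
\item Let $F\in\eff(\cE)$ and $A\in\cA$. The image of every morphism $h_A\to F$ lies in $\cS$.
\item The stable subcategory $\AcS(\cE)$ is generated by the conflations $X\inflation Y\deflation A$ with $A\in\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $0\inflation A$ is an $\cA^{-1}$-inflation, we have $\delta(p)\in\cS$ for every deflation $p$ onto an object $A\in\cA$.

(1) Write $F=\delta(p)$ with $p\colon Y\deflation Z$. The given morphism lifts to a morphism $g\colon A\to Z$. Its image is $\delta(p')$, where $p'\colon Y\times_ZA\deflation A$ is the pullback of $p$ along $g$.

(2) By proposition \ref{prop:Neeman}, $\AcS(\cE)$ is generated by $\cS$. Let $\delta(p)\in\cS$, with $p\colon Y\deflation Z$. The class of $1_Z$ is negligible, so there is a conflation $Z'\stackrel{z}{\inflation}Z\stackrel{q}{\deflation}A$ with $A\in\cA$ such that $z$ factors through $p$. It suffices to show that the natural sequence
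\[0\to\delta(p)\to\delta(qp)\to\delta(q)\to0\]
is exact. Only the injectivity of the first map needs proof. Let $g\colon W\to Z$ satisfy $qg=qpv$ for some $v\colon W\to Y$. Then $g-pv$ factors through $z$, and hence through $p$. So the class of $g$ in $\delta(p)(W)$ is zero.
\end{proof}

\subsection{An intermediate quotient}

We put
\[\cC=\Kb(\cE)/\AcS(\cE)\qquad\text{and}\qquad\cU=\Acb(\cE)/\AcS(\cE)\subseteq\cC,\]
so that $\cC/\cU\simeq\Db(\cE)$. By lemma \ref{lem:Generators}(2), we have $\Acb(\cA)\subseteq\AcS(\cE)$. Thus $\Db(\cA)\to\Db(\cE)$ factors through $\cC$.

\begin{lemma}\label{lem:tStructureU}
The category $\cU$ has a bounded $t$-structure whose heart $\cH$ is the essential image of $\eff(\cE)$.
\end{lemma}

\begin{proof}
This is standard. Take the essential images of the two halves of the $t$-structure on $\Acb(\cE)$; only their orthogonality needs proof. Let $M\leftarrow M'\to N$ represent a morphism in $\cU$, where $M$ has cohomology in degrees $\leq0$ and $N$ in degrees $\geq1$. For $j>0$, the module $H^j(M')$ is a quotient of an object of $\cS$. So $\tau^{\leq0}M'\to M'$ is invertible in $\cU$, and its composition with $M'\to N$ is zero.
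\end{proof}

The next proposition is a version of Keller's criterion for full faithfulness \cite[theorem~12.1]{Keller}.

\begin{proposition}\label{prop:FullyFaithful}
\begin{enumerate}
\item Let $M\in\Kb(\cE)$ and $B\in\Kb(\cA)$. Every morphism $M\to B$ in $\cC$ has the form $t^{-1}g$, where $g\colon M\to B'$ is a chain map and $t\colon B\to B'$ is a quasi-isomorphism in $\Kb(\cA)$.
\item The functor $\Db(\cA)\to\cC$ is fully faithful.
\end{enumerate}
\end{proposition}

\begin{proof}
We claim that every $S\in\AcS(\cE)$ has the following property: for each morphism $f\colon S\to B$ in $\Kb(\cE)$ with $B\in\Kb(\cA)$, there is a quasi-isomorphism $t\colon B\to B'$ in $\Kb(\cA)$ with $tf=0$.

The property is stable under shifts. It is also stable under extensions. Indeed, given a triangle $S_1\to S\to S_2\to\Sigma S_1$, first choose $t_1$ such that $t_1f$ vanishes on $S_1$, and then apply the property to a factorization of $t_1f$ through $S_2$. By lemma \ref{lem:Generators}(2), we may therefore assume that $S$ is a conflation $X\inflation Y\deflation A$ with $A\in\cA$. Represent $f$ by a chain map, and choose an $\cA^{-1}$-inflation $X'\inflation X$ on which the component $X\to B^{-2}$ vanishes. Then the component $Y\to B^{-1}$ vanishes on $X'$ too. So $f$ factors through the conflation
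\[S'=(X/X'\inflation Y/X'\deflation A).\]
As $\cA$ is extension-closed, $S'$ is a conflation in $\cA$. We can take $t\colon B\to\cone(S'\to B)$, which proves the claim.

Now write a morphism $M\to B$ in $\cC$ as $u^{-1}g$, where $u\colon B\to W$ has its fiber $S$ in $\AcS(\cE)$. The claim, applied to $S\to B$, gives a quasi-isomorphism of the form $t=vu$. Then $u^{-1}g=t^{-1}vg$. This proves (1), and shows that $\Db(\cA)\to\cC$ is full. A morphism of $\Kb(\cA)$ which vanishes in $\cC$ factors through $\AcS(\cE)$, so by the claim it vanishes in $\Db(\cA)$. Hence the functor is faithful.
\end{proof}

We write $\cD\subseteq\cC$ for the essential image of $\Db(\cA)$. The next two lemmas describe the morphisms between $\cD$ and $\cH$, one in each direction.

\begin{lemma}\label{lem:FromA}
Let $G\in\eff(\cE)$, and let $B\in\Kb(\cA)$ be concentrated in degrees $\leq-k$. Then $\Hom_\cC(B,\Sigma^nG)=0$ for all $n\leq k$.
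\end{lemma}

\begin{proof}
The complex $B$ is an iterated extension of objects $\Sigma^jA$ with $A\in\cA$ and $j\geq k$. So it suffices to show that $\Hom_\cC(A,\Sigma^nG)=0$ for $n\leq0$. Write a morphism as $u^{-1}g$, with $g\colon A\to W$ and $u\colon\Sigma^nG\to W$ in $\Kb(\cE)$ and $\cone(u)\in\AcS(\cE)$. Then $W\in\Acb(\cE)$. For $j<0$, the module $H^j(W)$ embeds into $H^j(\cone(u))$, so it lies in $\cS$. We may therefore replace $W$ by $\tau^{\geq0}W$. Now $g$ factors as $h_A\to H^0(W)\to W$. By lemma \ref{lem:Generators}(1), the first map factors through an object of $\cS$. Hence $g$ vanishes in $\cC$.
\end{proof}

\begin{lemma}\label{lem:ToA}
Let $F\in\eff(\cE)$ and $B\in\cD$. Every morphism $f\colon F\to B$ in $\cC$ factors through a complex in $\Kb(\cA)$ which is concentrated in degrees $\leq-m$.
\end{lemma}

\begin{proof}
Let $F$ be the conflation $X\stackrel{i}{\inflation}Y\stackrel{p}{\deflation}Z$. By proposition \ref{prop:FullyFaithful}(1), we may assume that $B\in\Kb(\cA)$ and that $f$ is a chain map, with components $f_X,f_Y,f_Z$.

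We first show that, for every refinement of $p$, the map $\delta(p')\to\delta(p)$ is invertible in $\cC$. Its cokernel is generated by the class of $1_Z$, which vanishes along $z$. So the cokernel lies in $\cS$. An element of the kernel is represented by some $g\colon W\to Z'$ with $zg=pv$ for a morphism $v\colon W\to Y$. By lemma \ref{lem:Inflations}, there is an $\cA^{-1}$-inflation $w$ with $vw=yv'$ for some $v'$. Then $zgw=zp'v'$, and so $gw=p'v'$. Thus the kernel lies in $\cS$ as well. It follows that we may replace $p$ by any refinement.

Choose an $\cA^{-1}$-inflation $Z'\inflation Z$ on which $f_Z$ vanishes. The pullback of $p$ along it is a refinement, since $Y\times_ZZ'$ is the kernel of the deflation $Y\deflation Z/Z'$. So we may assume that $f_Z=0$. By axiom \Ptwo, we can write $f_Y=b_1q_1$ for a deflation $q_1\colon Y\deflation A_1$ with $A_1\in\cA$. Applying axiom \Ptwo{} to $(f_X,q_1i)\colon X\to B^{-2}\oplus A_1$, we find a deflation $q_2\colon X\deflation A_2$ with $A_2\in\cA$ and factorizations $f_X=b_2q_2$ and $q_1i=dq_2$. Consider the diagram
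\[\xymatrix{
X\ar[r]^{i}\ar@{->>}[d]_{q_2}&Y\ar[r]^{p}\ar@{->>}[d]_{q_1}&Z\ar[d]\\
A_2\ar[r]^{d}\ar[d]_{b_2}&A_1\ar[r]\ar[d]_{b_1}&0\ar[d]\\
B^{-2}\ar[r]&B^{-1}\ar[r]&B^0.}\]
The lower squares commute because $f$ is a chain map and $q_1,q_2$ are epimorphisms. So $f$ factors through the middle row, which is concentrated in degrees $\leq-1$.

If axiom \Pplus{} holds, we may instead assume that $f_Y=0$. Then $f_Z=0$, since $p$ is an epimorphism, and we can take $A_1=0$ in the construction above.
\end{proof}

\begin{proposition}\label{prop:Estimate}
For $F,G\in\cH$, the map $\Hom_\cC(F,\Sigma^nG)\to\Hom_{\cC/\cD}(F,\Sigma^nG)$ is bijective for $n<m$ and injective for $n=m$.
\end{proposition}

\begin{proof}
A morphism in the kernel factors through $\cD$. By lemma \ref{lem:ToA}, it then factors through a complex over $\cA$ concentrated in degrees $\leq-m$. For $n\leq m$, it is zero by lemma \ref{lem:FromA}.

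Let $n<m$. Write a morphism in $\cC/\cD$ as $gs^{-1}$, where $g\colon F'\to\Sigma^nG$ is a morphism in $\cC$ and
\[\Sigma^{-1}B\to F'\xrightarrow{s}F\to B\]
is a triangle with $B\in\cD$. Factor $F\to B$ through a complex $B'$ as in lemma \ref{lem:ToA}. The map from the fiber of $F\to B'$ to $F$ factors through $s$, so we may assume that $B=B'$. As $n+1\leq m$, lemma \ref{lem:FromA} shows that $g$ vanishes on $\Sigma^{-1}B$. Hence $g=g's$ for some $g'\colon F\to\Sigma^nG$ in $\cC$, and $gs^{-1}=g'$.
\end{proof}

\subsection{Reduction to d\'evissage}

A subcategory $\cB$ of an abelian category $\cB'$ is a \emph{d\'evissage subcategory} if it is closed under subobjects, quotients and finite sums, and its extension closure is $\cB'$. The following lemma is known (see Burklund and Levy \cite{BL}). We include the short proof.

\begin{lemma}\label{lem:NewHeart}
Let $\Phi\colon\cU\to\cV$ be an exact functor whose image generates $\cV$ as a stable subcategory. Assume that $\Hom(F,\Sigma^nG)\to\Hom(\Phi F,\Sigma^n\Phi G)$ is bijective for all $F,G\in\cH$ and $n\leq0$. Then $\cV$ has a bounded $t$-structure for which $\Phi$ is $t$-exact and identifies $\cH$ with a d\'evissage subcategory of the heart.
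\end{lemma}

\begin{proof}
Identify $\cH$ with its essential image in $\cV$. Write $\cX*\cY$ for the class of objects $E$ which fit in a triangle $X\to E\to Y\to\Sigma X$ with $X\in\cX$ and $Y\in\cY$. This operation is associative. For $k\geq1$, we have
\[\cH*\Sigma^k\cH\subseteq\Sigma^k\cH*\cH.\]
Indeed, an object on the left is the cone of a morphism $\Sigma^{k-1}F\to G$ with $F,G\in\cH$. If $k\geq2$, this morphism is zero. If $k=1$, it comes from the heart of $\cU$, and we use the truncation triangle of its cone in $\cU$.

It follows that every object of $\cV$ lies in some $\Sigma^{k_1}\cH*\dots*\Sigma^{k_r}\cH$ with $k_1\geq\dots\geq k_r$. Since $\cH$ has no negative extensions, the extension closures of $\bigcup_{k\geq0}\Sigma^k\cH$ and $\bigcup_{k\leq0}\Sigma^k\cH$ form a bounded $t$-structure. Its heart $\cH'$ is the extension closure of $\cH$, and $\Phi$ is $t$-exact.

The inclusion $\cH\subseteq\cH'$ is exact and full, so $\cH$ is closed under kernels and cokernels. Let $G\subseteq F$ in $\cH'$ with $F\in\cH$, and choose a filtration $0=G_0\subseteq\dots\subseteq G_r=G$ with subquotients in $\cH$. By induction, $F/G_{j+1}=\coker(G_{j+1}/G_j\to F/G_j)$ lies in $\cH$. Hence so do $F/G$ and $G=\ker(F\to F/G)$.
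\end{proof}

Let $\cM\subseteq\cC$ be the stable subcategory generated by $\cD$ and $\cU$, and put $\cV=\cM/\cD$. We come to the main result of this section.

\begin{theorem}\label{thm:Reduction}
Let $\Phi\colon\cU\to\cV$ be the natural functor.
\begin{enumerate}
\item The categories $\cU$ and $\cV$ have bounded $t$-structures. The functor $\Phi$ is $t$-exact and identifies $\cU^\heartsuit$ with a d\'evissage subcategory of $\cV^\heartsuit$.
\item For $F,G\in\cU^\heartsuit$, the map $\Hom(F,\Sigma^nG)\to\Hom(\Phi F,\Sigma^n\Phi G)$ is bijective for $n<m$ and injective for $n=m$.
\item For every localizing invariant $L$, there is an equivalence
\[\cone\bigl(L(\cA)\to L(\DAb(\cE))\bigr)\simeq\cone\bigl(L(\cU)\to L(\cV)\bigr).\]
\end{enumerate}
\end{theorem}

\begin{proof}
The category $\cV$ is a full subcategory of $\cC/\cD$, and it is generated by the image of $\cU$. So (2) is proposition \ref{prop:Estimate}, and (1) follows from lemmas \ref{lem:tStructureU} and \ref{lem:NewHeart}.

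For (3), note that $\cM/\cU$ is the stable subcategory of $\cC/\cU\simeq\Db(\cE)$ generated by $\cA$. Its thick closure is $\DAb(\cE)$, so $L(\cM/\cU)\simeq L(\DAb(\cE))$. Moreover, $L(\cD)\simeq L(\cA)$ by proposition \ref{prop:FullyFaithful}. The two fiber sequences
\[L(\cU)\to L(\cM)\to L(\cM/\cU)\qquad\text{and}\qquad L(\cD)\to L(\cM)\to L(\cV)\]
identify both cones in the statement with the cone of $L(\cD)\oplus L(\cU)\to L(\cM)$.
\end{proof}

\section{\texorpdfstring{Localization sequences in $K$-theory}{Localization sequences in K-theory}}

We now deduce theorem \ref{thm:IntroK}, show that its range is optimal, and give some examples.

\subsection{Proof of the localization theorem}

\begin{theorem}\label{thm:KTheory}
Let $\cA$ be an extension-closed deflation-filtering subcategory of an exact category $\cE$. Put $m=2$ if axiom \Pplus{} holds, and $m=1$ otherwise.
\begin{enumerate}
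\item The fiber of $\bK(\cE)\to\bK(\cE\dq\cA)$ is $\bK(\DAb(\cE))$. The map $\bK_j(\cA)\to\bK_j(\DAb(\cE))$ is bijective for $j\geq-m$ and injective for $j=-m-1$.
\item The sequence $\KH(\cA)\to\KH(\cE)\to\KH(\cE\dq\cA)$ is a fiber sequence.
\item If $\cA$ is idempotent complete, then $K(\cA)\to K(\cE)\to K(\cE\dq\cA)$ is a fiber sequence of spectra.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\cN=\DAb(\cE)$. By theorem \ref{thm:Verdier}, the sequence $L(\cN)\to L(\cE)\to L(\cE\dq\cA)$ is a fiber sequence for every localizing invariant $L$. Let $\Phi\colon\cU\to\cV$ be as in theorem \ref{thm:Reduction}.

(1) Theorem \ref{thm:Efimov}(1) applies to $\Phi$. It says that the homotopy groups of the cone of $\bK(\cU)\to\bK(\cV)$ vanish in degrees $\geq-m$. By theorem \ref{thm:Reduction}(3), the same holds for the cone of $\bK(\cA)\to\bK(\cN)$.

(2) By theorem \ref{thm:Efimov}(2), the map $\KH(\cU)\to\KH(\cV)$ is identified with $\KH(\cU^\heartsuit)\to\KH(\cV^\heartsuit)$. This is an equivalence by theorem \ref{thm:Efimov}(3). So $\KH(\cA)\to\KH(\cN)$ is an equivalence by theorem \ref{thm:Reduction}(3).

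(3) By the Gillet--Waldhausen theorem (see \cite[theorem~1.7]{SW}), an exact category and its bounded derived category have the same connective $K$-theory. Since $\cN$ is thick, $K(\cN)\to K(\cE)\to K(\cE\dq\cA)$ is a fiber sequence (see \cite[theorem~6.1]{HLS}; the second map is surjective on $K_0$). It remains to see that $K(\cA)\to K(\cN)$ is an equivalence. The category $\Db(\cA)$ is idempotent complete by \cite{BS}, so $K_j(\cA)=\bK_j(\cA)$ for $j\geq0$. By (1), the composition
\[K_j(\cA)\to K_j(\cN)\to\bK_j(\cN)\]
is bijective for $j\geq0$. The second map is injective by the cofinality theorem, so both maps are bijective.
\end{proof}

\begin{remark}
Statement (3), and the bijectivity in (1) for $j\geq0$, do not depend on \cite{Efimov}. Barwick's theorem of the heart \cite{Barwick} and Quillen's d\'evissage theorem \cite{Quillen} show that $\bK_j(\cU)\to\bK_j(\cV)$ is bijective for $j\geq0$, and $\bK_{-1}(\cU)=0$ by \cite[theorem~2.35]{AGH}. Hence the homotopy groups of the cone vanish in degrees $\geq0$.
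\end{remark}

\subsection{Optimality of the range}\label{subsection:Sharpness}

Theorem \ref{thm:Reduction} passes from filtering subcategories to d\'evissage. The next proposition goes in the other direction.

\begin{proposition}\label{prop:Converse}
Let $\cB$ be a d\'evissage subcategory of an abelian category $\cB'$. There is an abelian category $\cE$ with an extension-closed deflation-filtering subcategory $\cA$ such that $\DAb(\cE)=\Db(\cE)$ and such that, for every localizing invariant $L$, the map $L(\cA)\to L(\cE)$ is the direct sum of $L(\cB)\to L(\cB')$ and the identity of $L(\cB)$.
\end{proposition}

\begin{proof}
Let $\cE$ be the abelian category of arrows $(X\to B)$ with $X\in\cB'$ and $B\in\cB$, and let $\cA$ consist of the monomorphisms. Then $\cA$ is closed under extensions and subobjects in $\cE$, so image factorizations give axiom \Ptwo. For $B\in\cB$, the objects $(0\to B)$ and $(B=B)$ lie in $\cA$, and hence $(B\to0)$ lies in $\DAb(\cE)$. The objects $(0\to B)$ and $(B\to 0)$ generate $\cE$ under extensions, so $\DAb(\cE)=\Db(\cE)$.

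On $\cE$ and on $\cA$, respectively, we have conflations of exact endofunctors
\begin{gather*}
(0\to B)\inflation(X\to B)\deflation(X\to0),\\
(X=X)\inflation(X\to B)\deflation(0\to B/X).
\end{gather*}
By additivity, the source and target functors induce equivalences $L(\cE)\simeq L(\cB')\oplus L(\cB)$ and $L(\cA)\simeq L(\cB)\oplus L(\cB)$. These are compatible with the inclusion $\cA\subseteq\cE$.
\end{proof}

For a d\'evissage subcategory, Efimov shows that $\bK_j(\cB)\to\bK_j(\cB')$ is bijective for $j\geq-1$ and injective for $j=-2$, and that this estimate is sharp \cite{Efimov}. By proposition \ref{prop:Converse}, the estimate in theorem \ref{thm:IntroK}(1) is sharp as well, even when $\cE$ is abelian.

\subsection{Examples}

\begin{example}\label{ex:Torsion}
Let $(\cX,\cY)$ be a torsion pair in an exact category $\cE$. Thus $\Hom(\cX,\cY)=0$, and every object $E$ fits in a conflation $X\inflation E\deflation Y$ with $X\in\cX$ and $Y\in\cY$. Every morphism from $E$ to an object of $\cY$ factors through $E\deflation Y$. Moreover, $\cY$ is the right orthogonal of $\cX$, so it is extension-closed. Hence theorems \ref{thm:Verdier} and \ref{thm:KTheory} apply to $\cY$, and their duals apply to $\cX$. By comparison, the criterion in \cite{HvRa} for $\cY$ to be percolating asks that the torsion pair be cohereditary and that $E\mapsto Y$ be right exact.
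\end{example}

\begin{example}\label{ex:C2}
Let $G=\{1,\sigma\}$ be the group of order two. Let $\cE$ be the category of finitely generated $\bZ G$-modules $M$ whose torsion subgroup $M_{\mathrm{tors}}$ has zero Tate cohomology. As conflations we take the short exact sequences which split over $\bZ$. These remain exact on torsion subgroups. So $\cE$ is extension-closed among all finitely generated modules with this exact structure, and hence it is an exact category.

Let $\cA$ consist of the modules $\bZ^r$ with trivial action. It is the kernel of the exact functor
\[M\mapsto\bigl(M_{\mathrm{tors}},\,(1-\sigma)(M\otimes\bQ)\bigr).\]
Therefore $\cA$ is a Serre subcategory and $\cE\cap\DAb(\cE)=\cA$. It satisfies axiom \Ptwo, since the image of a morphism $M\to\bZ^r$ lies in $\cA$ and its kernel has the same torsion as $M$. Our theorems give a Verdier localization $\Db(\cE)\to\Db(\cE\dq\cA)$ and a fiber sequence
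\[K(\bZ)\to K(\cE)\to K(\cE\dq\cA).\]

We check that the earlier hypotheses fail. Let $\bZ^-$ be the sign representation and let $\varepsilon\colon\bZ G\to\bZ$ be the augmentation. Consider the conflation $\bZ\stackrel{i}{\inflation}\bZ G\stackrel{p}{\deflation}\bZ^-$ with $i(1)=1+\sigma$, and the morphism $\nu\colon\bZ\to\bF_2G$ with $\nu(1)=1+\sigma$. Note that $\Hom(\bZ^-,\cA)=0$.
\begin{enumerate}
\item The morphism $\nu$ does not factor through an inflation with source in $\cA$. So the dual of axiom \Ptwo{} fails.
\item Axiom \textbf{P4} requires that a morphism which factors through $\cA$ and vanishes on an inflation from an object of $\cA$ induces a morphism on the cokernel which again factors through $\cA$. We have $\nu\varepsilon i=0$, but the induced morphism $\bZ^-\to\bF_2G$ is nonzero. So axiom \textbf{P4} fails.
\item Every $\cA^{-1}$-inflation into $\bZ^-$ is invertible, while $p(\ker\varepsilon)=2\bZ^-$. So axiom \Pplus{} fails for $p$ and $\varepsilon$.
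\item The category $\cA$ is split exact, but the acyclic complex $\bZ\to\bZ G\xrightarrow{1-\sigma}\bZ G\to\bZ$ in $\cE$ represents the nonzero class in $H^2(G,\bZ)$. So $\Db(\cA)\to\Db(\cE)$ is not full, and $\cA$ is not special on either side.
\end{enumerate}
The only nonzero Serre subcategory of $\cE$ contained in $\DAb(\cE)$ is $\cA$ itself. Hence no percolating subcategory generates $\DAb(\cE)$.
\end{example}

The last example shows that axiom \Ptwo{} cannot be omitted from theorem \ref{thm:Verdier}, even for a Serre subcategory.

\begin{example}
Let $k$ be a field and $\Lambda=k[x]/(x^2)$. Let $\cE$ be the category of finitely generated $\Lambda$-modules with the split exact structure, and let $\cA$ be the Serre subcategory of projective modules. Let $C$ be the non-split short exact sequence $k\to\Lambda\to k$, placed in degrees $-2,-1,0$. In $\Db(\cE)/\DAb(\cE)$, its naive truncation gives a triangle $k\to C\to\Sigma^2k\to\Sigma k$. The last map becomes invertible in the singularity category of $\Lambda$, where $C$ vanishes and $k$ does not. It is therefore nonzero, and the equivalent conditions of proposition \ref{prop:Criterion} fail.
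\end{example}

\end{document}
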